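\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\Hilb}{\mathrm{Hilb}_k}
\newcommand{\FS}{\mathrm{FS}_k}
\newcommand{\At}{\widetilde A_1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ev}{\mathsf e}
\newcommand{\sT}{\mathsf T}
\newcommand{\db}{\bar\partial}
\newcommand{\ut}{\underline t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Quantization of Donaldson's heat flow for all time]{Quantization of Donaldson's heat flow\\ uniformly in time}
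\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a holomorphic vector bundle on a polarized manifold $(X,L)$. Keller and Seyyedali showed that the balancing flow of $E\otimes L^k$ tends to the Donaldson heat flow on bounded time intervals as $k\to\infty$. We prove that the convergence is uniform on $[0,+\infty)$ if and only if $E$ is an iterated extension of slope stable bundles with the same reduced Hilbert polynomial. In that case the error is $O(1/k)$, with all its derivatives in space and time, and this rate is optimal. In every other case, for each large $k$, the distance between the two flows is unbounded. The same alternative holds for Donaldson's iteration. Over a curve, the criterion is semistability.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be a holomorphic vector bundle over a projective manifold $X$ with an ample line bundle $L$. By the theorem of S.K. Donaldson \cite{Do85,Do87} and of K. Uhlenbeck and S.T. Yau \cite{UY}, a slope polystable bundle carries a Hermitian-Einstein metric, which is the limit of Donaldson's heat flow. For other bundles the metrics degenerate along the flow, in a way that reflects the Harder-Narasimhan-Seshadri filtration \cite{Da,DW,Ja,Si}. In both cases the geometric information appears as $t\to+\infty$.

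On the finite dimensional side, X. Wang related balanced metrics on $E\otimes L^k$ to Gieseker stability, and proved that on a slope stable bundle they converge to a weakly Hermitian-Einstein metric \cite{W1,W2}. Following the work of J. Fine on the Calabi flow \cite{Fi}, J. Keller and R. Seyyedali introduced the balancing flow for bundles. They proved that it converges as $k\to\infty$ to a conformal modification of the heat flow, on every bounded time interval \cite[Theorem 7.1]{KS}, and they also treated the iteration of $\FS\circ\Hilb$ \cite[Theorem 7.4]{KS}. Analogues for K\"ahler-Ricci flows are due to R. Berman, R. Takahashi and T. Hisamoto \cite{Be,Ta,Hi}. The convergence of the iteration to a balanced metric, and its rate, were studied by Seyyedali \cite{Se1,Se2} and by L. Ioos and L. Polterovich \cite{IP}. To our knowledge, it was not known whether the balancing flow follows the heat flow on the whole half-line, even for a stable bundle.

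In this paper we settle this question for all bundles. The answer depends on the following condition.
\begin{itemize}
\item[(S)] \emph{$E$ has a filtration by holomorphic subbundles whose successive quotients are slope stable and have the same reduced Hilbert polynomial as $E$.}
\end{itemize}
If (S) holds, the two flows differ by $O(1/k)$ on $[0,+\infty)$, together with all their derivatives in space and time (Theorem \ref{thm1}). If (S) fails, their $C^0$ distance is unbounded in time for every large $k$ (Theorem \ref{thm2}). Both statements also hold for the iteration. Condition (S) covers all slope stable bundles, but it does not require a Hermitian-Einstein metric. For instance it holds for every semistable bundle over a curve. Both flows may then diverge, and they still stay within $O(1/k)$ of each other.

The divergent case is the heart of the matter. F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit \cite{HKKP} described the heat flow over a curve up to a bounded error, and S.T. Lam \cite{La} did so in any dimension for semistable bundles with locally free graded object. From these works we take the reduction to a finite dimensional moment map flow, and from \cite{HKKP} the use of approximate solutions whose defect is integrable in time. We carry out such a reduction at each level $k$. The reduced vector fields at levels $k$ and $\infty$ differ by $O(1/(kt))$, a bound which is not integrable. The new point is that the index theorem forces this difference to have a special form (Proposition \ref{reduction}). For perturbations of that form there is a maximum principle for partial sums of eigenvalues, which gives the bound $O(1/k)$ for all time (Lemma \ref{major}).

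The paper is organized as follows. Section \ref{sect2} recalls the two flows and their comparison principles. Section \ref{sect3} collects the estimates on Bergman kernels. In Section \ref{sect4} we prove the uniform $C^0$ estimate under (S), and in Section \ref{sect5} we pass from $C^0$ to $C^\infty$ without loss in the rate. The main results are stated and proved in Section \ref{sect6}.

\section{A quick review of the two flows}\label{sect2}

\subsection{The heat flow and its quantizations}
Let $X$ be connected of dimension $n$, and let $\sigma$ be a metric on $L$ such that $\omega=\frac{\sqrt{-1}}{2\pi}F_\sigma$ is K\"ahler. Integrals over $X$ are taken against $\omega^n/n!$, and $V$ is the volume. We write $F(k)=F\otimes L^k$, and $\chi_F(k)=\chi(X,F(k))/\rk F$ for the reduced Hilbert polynomial. Let $r=\rk E$. We always take $k$ so large that $E(k)$ is globally generated and has no higher cohomology. Set
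$$R_k=\chi_E(k)/V=k^n+\bar A_1k^{n-1}+\cdots,\qquad
\At(h)=\frac{\sqrt{-1}}{2\pi}\Lambda F_h+\frac12S(\omega)-\bar A_1,$$
where $S(\omega)$ is the trace of the Ricci form in $c_1(X)$. Then $\int_X\tr\At(h)=0$. We fix a smooth metric $h_0$ on $E$, and $h(t)$ always denotes the solution of the modified heat flow of \cite{KS},
\begin{equation}\label{heat}
\dot h=\cF_\infty(h):=-h\At(h),\qquad h(0)=h_0 .
\end{equation}
A conformal factor independent of $t$ turns \eqref{heat} into Donaldson's heat flow. By \cite{Do85}, the solution exists for all $t\ge0$ and, with $\Delta=\frac1{4\pi}\nabla^*\nabla$,
\begin{equation}\label{bochner}
(\partial_t+\Delta)|\At|^2=-\tfrac1{2\pi}|\nabla\At|^2 .
\end{equation}
In particular $\At(h(t))$ is uniformly bounded. The linearization of $\cF_\infty$ is
\begin{equation}\label{linear}
D\cF_\infty(h)(hu)=-h\big(\Delta u+\tfrac12(\At u+u\At)\big).
\end{equation}

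For a metric $h$ on $E$, let $\Hilb(h)=R_k\int_X\inner{\cdot,\cdot}_{h\otimes\sigma^k}$. For an inner product $H$ on $H^0(E(k))$, let $\FS(H)\otimes\sigma^k$ be the quotient metric on $E(k)$. Put $\Phi_k=\FS\circ\Hilb$; its fixed points are the balanced metrics. In an $H$-orthonormal basis, the moment map $\bar\mu_0(H)$ of \cite{KS} is the matrix of $R_k^{-1}(\Hilb\FS(H)-H)$. The normalized balancing flow is therefore
\begin{equation}\label{bal}
\dot H_k=\kappa\big(\Hilb\FS(H_k)-H_k\big),\quad H_k(0)=\Hilb(h_0),\qquad \kappa=\frac{k^{n+1}}{R_k}.
\end{equation}
(In \cite{KS} the right hand side is written $-k^{n+1}\bar\mu_0$, tangent vectors being recorded with the opposite sign; see Proposition 5.1 there.) Since $\bar\mu_0$ is bounded, the flow exists for all time. We set $h_k(t)=\FS(H_k(t))$.

We treat the flow and the iteration together, as paths $g_k(t)$ of metrics on $E$.
\begin{itemize}
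\item In the \emph{continuous case}, put $\ut=t$ and
\begin{equation}\label{lift}
g_k(t)=e^{-\kappa t}h_0+\int_0^t\kappa e^{-\kappa(t-\tau)}h_k(\tau)\,d\tau .
\end{equation}
Since $\Hilb$ is linear, $\Hilb(g_k)=H_k$, and so $h_k=\Phi_k(g_k)$.
\item In the \emph{discrete case}, put $\kappa=k$ and $\ut=\lfloor kt\rfloor/k$. Let $g_k(j/k)=\Phi_k^j(h_0)$, and interpolate linearly.
\end{itemize}
In both cases $\kappa=k+O(1)$, $g_k(0)=h_0$, and
\begin{equation}\label{quantum}
\dot g_k(t)=\cF_k(g_k(\ut)),\qquad \cF_k(g):=\kappa(\Phi_k(g)-g).
\end{equation}

\subsection{Comparison principles}
For two metrics on $E$, let
$$d(h,h')=\inf\{c\ge0:\ e^{-c}h\le h'\le e^ch\text{ on }X\}.$$
For a hermitian form $U$, let $|U|_h$ be the least $c$ with $-ch\le U\le ch$ on $X$. The next lemma is essentially known, see \cite{Be,HKKP,KS}.

\begin{lem}\label{comparison}
Let $\hat g(t)$, $t_0\le t\le t_1$, be a $C^1$ path of smooth metrics.
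\begin{enumerate}
\item We have $d(h(t_1),\hat g(t_1))\le d(h(t_0),\hat g(t_0))+\int_{t_0}^{t_1}|\partial_t\hat g-\cF_\infty(\hat g)|_{\hat g}\,dt$.
\item In the continuous case, the same holds with $g_k,\cF_k$ in place of $h,\cF_\infty$.
\item In the discrete case, between $t=j/k$ and $t+1/k$ the distance $d(g_k,\hat g)$ increases by at most $d(\Phi_k(\hat g(t)),\hat g(t+1/k))$. Moreover
$$\hat g(t+1/k)-\Phi_k(\hat g(t))=\int_t^{t+1/k}\big(\partial_\tau\hat g(\tau)-\cF_k(\hat g(t))\big)\,d\tau .$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $h,h'$ be any two metrics, and let $v\in E_x$ maximize $|v|^2_{h'}/|v|^2_h$ among all nonzero vectors of $E$. Extend $v$ to a local holomorphic section with $\nabla^hv(x)=0$. At $x$,
$$0\ge\sqrt{-1}\partial\db\log\frac{|v|^2_{h'}}{|v|_h^2}\ge
\frac{\inner{\sqrt{-1}F_hv,v}_h}{|v|_h^2}-\frac{\inner{\sqrt{-1}F_{h'}v,v}_{h'}}{|v|_{h'}^2}.$$
Hence $\cF_\infty(h')(v,v)/|v|_{h'}^2\le\cF_\infty(h)(v,v)/|v|_h^2$. Differentiating the maxima of $\log(h/\hat g)$ and $\log(\hat g/h)$ gives (1).

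The maps $\Hilb$ and $\FS$ preserve the order and commute with positive scalars. So $\Phi_k$ does not increase $d$, which gives (3). For the same reason, $g\mapsto g+\tau\cF_k(g)=(1-\tau\kappa)g+\tau\kappa\Phi_k(g)$ does not increase $d$ when $0<\tau<1/\kappa$. Letting $\tau\to0$, we see that the upper right derivative of $d(g_k,\hat g)$ is at most $|\partial_t\hat g-\cF_k(\hat g)|_{\hat g}$. This is (2).
\end{proof}

\section{Context and preliminaries}\label{sect3}

\subsection{Bounded geometry}
Consider pairs $(D'',h)$, where $h$ is a metric on the smooth bundle $E$ and $D''$ is a $\db$-operator, not necessarily integrable. Such a pair determines a unitary connection. A family of pairs has \emph{bounded geometry} if, after applying a bundle automorphism to each member, $D''$, $h$ and $h^{-1}$ are bounded in every $C^m$. Norms of tensors are computed with the metric and connection of the member considered, and $\norm\cdot$ is the $L^2$ norm.

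We write $f=O(\varepsilon)$ if for every $m$ there is $C_m$ such that $\norm f_{C^m}\le C_m\varepsilon$ for all $k\ge C_m$. \emph{Constants never depend on $t$, nor on $k$ until the proof of Theorem \ref{thm2}.}

\begin{lem}\label{regular}
Suppose that the family $(E,h'(t))_{t\ge0}$ has bounded geometry and that $d(h(t),h'(t))$ is bounded. Then $h'(t)^{-1}h(t)=O(1)$, so that $(E,h(t))_{t\ge0}$ has bounded geometry. Moreover $\norm{\nabla\At(h(t))}\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
On balls of a fixed radius, choose holomorphic frames in which $h'(t)^{\pm1}$ is bounded in every $C^m$. For $|\tau-t|\le1$, the matrices $h(\tau)^{\pm1}$ and $\Lambda F_{h(\tau)}$ are bounded in these frames. These bounds imply an interior $C^1$ bound \cite[Proposition 1]{BS}. Interior parabolic estimates for \eqref{heat} then bound all derivatives. By \eqref{bochner}, $\norm{\nabla\At}^2$ is integrable in time. Its derivative is now bounded, so it tends to $0$.
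\end{proof}

\subsection{The Bergman function in families}
Given $(D'',h)$, consider the spin$^c$ Dirac operator on $\Omega^{0,\bullet}(X,E(k))$. Restrict to the diagonal the Schwartz kernel of the orthogonal projection onto its null space, and take the partial trace over $\Lambda^{0,\bullet}$. This defines a hermitian endomorphism $B_k$ of $E$. If $D''$ is integrable and the higher cohomology vanishes, $B_k$ is the usual Bergman function and
\begin{equation}\label{Phi}
\Phi_k(h)=R_k\,hB_k^{-1}.
\end{equation}
We use the following results of X. Dai, K. Liu and X. Ma \cite[Theorem 1.1]{DLM} and of X. Ma and G. Marinescu \cite[Section 1 and Theorem 2.1]{MM}. On a family with bounded geometry and for large $k$, the null space has no odd part, so its dimension is the index. Furthermore
$$k^{-n}B_k=1+k^{-1}(\At+\bar A_1)+O(k^{-2}),$$
uniformly in the family, and the expansion may be differentiated with respect to parameters.

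We extend $\Phi_k$ and $\cF_k$ to non-integrable pairs by \eqref{Phi}. Applying the expansion to affine families of pairs gives, for each $j\ge0$,
\begin{equation}\label{consistent}
D^j(\cF_k-\cF_\infty)(y_1,\dots,y_j)=O(\varepsilon_1\cdots\varepsilon_j/k)\quad\text{if }y_i=O(\varepsilon_i).
\end{equation}
Here the base point ranges over a family with bounded geometry, and the $y_i$ are variations of $(D'',h)$.

\subsection{The \texorpdfstring{$Q_k$}{Qk} operator}
Let $(E,h)$ range over a family of \emph{holomorphic} hermitian bundles with bounded geometry, and use $h$ to identify hermitian forms with endomorphisms. Equip $H^0(E(k))$ with $\Hilb(h)$, and its endomorphisms with the norm $\norm A^2=R_k^{-1}\tr(AA^*)$. Let $\ev_x:H^0(E(k))\to E(k)_x$ be the evaluation map, and put
$$\sT z=R_k\int_X\ev^*z\,\ev,\qquad \sT^*A=\ev A\ev^*,\qquad Q_k=\sT^*\sT\ge0 .$$
Up to normalization, $Q_k$ is the operator of \cite{KS}. We have $\sT1=1$ and
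$$\beta:=\ev\ev^*=B_k/R_k=1+O(1/k).$$
Since $\norm A^2=\int_X|\ev A|^2$, the maps $\sT^*$ and $\sT$ are uniformly bounded. Elliptic estimates on balls of radius $k^{-1/2}$ give $|\nabla^js|\le C_jk^{(n+j)/2}\norm s$ for holomorphic sections $s$, that is,
\begin{equation}\label{bernstein}
|\nabla^j\ev|\le C_jk^{j/2}.
\end{equation}
Part (2) of the next lemma is a variant of the spectral gap estimates of \cite{W2,IP}.

\begin{lem}\label{Qk}
\begin{enumerate}
\item If $|p-1|_h,|p'-1|_h\le\varepsilon\le\frac12$, then
\begin{align}
\norm{\Phi_k(p)-\Phi_k(p')-Q_k(p-p')}&\le C(\varepsilon+1/k)\norm{p-p'},\label{Qa}\\
\norm{\Phi_k(p)-\Phi_k(p')}_{C^m}&\le C_mk^{(n+m)/2}\norm{p-p'}.\label{Qb}
\end{align}
Also $\norm{Q_kz}_{C^m}\le C_mk^{(n+m)/2}\norm z$. If $h$ is balanced, then $D\Phi_k(h)=Q_k$.
\item Let $\delta=\norm{\beta-1}_{C^1}$. There is $c>0$ such that, for hermitian $z$,
\begin{equation}\label{garding}
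k\inner{(1-Q_k)z,z}\ge c\norm{\nabla Q_kz}^2+k\norm{z-Q_kz}^2-Ck\delta\norm z^2 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Phi_k(p)=(\ev(\sT p)^{-1}\ev^*)^{-1}$, hence
$$\Phi_k(p)-\Phi_k(p')=\Phi_k(p)\,\ev\,(\sT p)^{-1}\,\sT(p-p')\,(\sT p')^{-1}\ev^*\,\Phi_k(p').$$
In operator norm, $(\sT p)^{-1}$ is within $2\varepsilon$ of $1$ and $\Phi_k(p)$ is within $C(\varepsilon+1/k)$ of $1$. This gives \eqref{Qa}. The same identity gives $D\Phi_k(h)=Q_k$ when $\Phi_k(1)=1$. By \eqref{bernstein}, $|\nabla^j\Phi_k(p)|\le C_jk^{j/2}$. The operator norm of $\sT z$ is at most $R_k^{1/2}\norm{\sT z}\le Ck^{n/2}\norm z$. The $C^m$ bounds now follow from the Leibniz rule.

For (2), let $A=\sT z$ and $f=Q_kz=\ev A\ev^*$, and consider the orthogonal projector $\mu=\ev^*\beta^{-1}\ev$. As $\ev$ is holomorphic,
$$\db f=\ev A(1-\mu)\db\ev^*+f\beta^{-1}\db\beta,\qquad
\int_X|\ev A(1-\mu)|^2=\norm A^2-\int_X\tr(f\beta^{-1}f).$$
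Since $f$ is hermitian, \eqref{bernstein} gives
$$c\norm{\nabla f}^2\le k(\norm A^2-\norm f^2)+Ck\delta\norm z^2=k\inner{(Q_k-Q_k^2)z,z}+Ck\delta\norm z^2 .$$
It remains to write $1-Q_k=(Q_k-Q_k^2)+(1-Q_k)^2$.
\end{proof}

\section{From the heat flow to the balancing flow for large time}\label{sect4}

In this section we assume (S) and prove the following estimate, in both the continuous and the discrete case.

\begin{thm}\label{C0}
There is $C$ such that $d(g_k(t),h(t))\le C/k$ for all $t\ge0$ and $k\ge C$.
\end{thm}

\subsection{The graded bundle}
Let $F_1,\dots,F_\ell$ be the quotients in (S), with isomorphic ones identified, and let $E_0=\bigoplus F_i$, with operator $\db_0$. We use Wang's theorem \cite{W2}: a slope stable bundle has balanced metrics for all large $k$, and, suitably scaled, they converge in $C^\infty$ to a solution of $\At=0$. The constant $R_k$ is the same for $E$ and for all the $F_i$. Taking direct sums, with the same metrics on identical summands, we get metrics $b$ and $b_k=bp_k^0$ on $E_0$ with
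$$\cF_\infty(b)=0,\qquad\cF_k(b_k)=0,\qquad p_k^0\to1\text{ in }C^\infty .$$
Adjoints now refer to $b$, and we identify a metric $bp$ with $p$.

Let $\mathfrak g=H^0(\End E_0)$. It is a product of matrix algebras, and its elements are parallel and commute with $p^0_k$. Let $G$, $K$ and $\fp$ be the sets of its invertible, unitary and hermitian elements. The space of smooth hermitian endomorphisms splits $L^2$-orthogonally as $\fp\oplus\fp^\perp$, and $\fp=\ker\Delta$. The projection $\pr$ onto $\fp$ satisfies $\pr(a^*pa)=a^*\pr(p)a$ for $a\in G$. It preserves positivity, as one sees by pairing $p$ with the spectral projectors of $\pr p$.

We scale the balanced metrics so that $u=p_k^0-1\in\fp^\perp$. By \eqref{consistent}, $\cF_\infty(1+u)=O(1/k)$. So $\norm u_{H^{m+2}}\le C_m(1/k+\norm u_{H^{m+2}}^2)$ for $m>n$, by \eqref{linear}. Since $u\to0$, we obtain
\begin{equation}\label{p0}
p_k^0=1+O(1/k).
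\end{equation}

Write $E=(E_0,\db_0+\gamma^0)$ with $\gamma^0$ strictly block upper triangular. If $f$ is supported on the $j$-th superdiagonal, the gauge transformation $1+f$ changes that superdiagonal of $\gamma^0$ by $-\db_0f$ and leaves the previous ones unchanged. By induction on $j$, we may thus assume $\db_0^*\gamma^0=0$. Let $W$ be the space of harmonic $(0,1)$-forms with values in $\End E_0$, let $\mathbb G$ be the Green operator, and let $\alpha_0\in W$ be the harmonic part of $\gamma^0$. Integrability gives $\gamma^0=\alpha_0-\db_0^*\mathbb G(\gamma^0\wedge\gamma^0)$. For $\alpha\in W$ define a truncated Kuranishi map by
$$\gamma_1=\alpha,\qquad\gamma_{j+1}=\alpha-\db_0^*\mathbb G(\gamma_j\wedge\gamma_j),\qquad\gamma(\alpha)=\gamma_\ell .$$
It is a $G$-equivariant polynomial, with $\db_0^*\gamma(\alpha)=0$ and $\gamma(\alpha)=\alpha+O(|\alpha|^2)$. For $\alpha=\alpha_0$, the form $\gamma_j$ agrees with $\gamma^0$ on the first $j$ superdiagonals, so $\gamma(\alpha_0)=\gamma^0$.

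For $k\le\infty$, let $\cF_k(\alpha,p)$ be the value of $\cF_k$ at the pair $(\db_0+\gamma(\alpha),p)$, which need not be integrable. By naturality,
\begin{equation}\label{equiv}
\cF_k(\alpha,a^*pa)=a^*\cF_k(a\alpha a^{-1},p)\,a,\qquad a\in G.
\end{equation}

\subsection{Second order approximation}
Put $p_\infty^0=1$. For $k\le\infty$ and $(u,\xi)\in\fp^\perp\oplus\fp$, let
$$\cL_k(u,\xi)=D_p\cF_k(0,p^0_k)u-2p_k^0\xi .$$
The map $\cL_\infty(u,\xi)=-\Delta u-2\xi$ is an isomorphism onto the smooth hermitian endomorphisms.

\begin{lem}\label{inverse}
For large $k$, the map $\cL_k$ is also an isomorphism. If $f_k=O(1)$, then $\cL_k^{-1}f_k=\cL_\infty^{-1}f_k+O(1/k)$.
\end{lem}

\begin{proof}
Let $Q_k$ be the operator of $(E_0,b_k)$, for which $\delta=0$. With $u=p_k^0z$, the equation $\cL_k(u,\xi)=f$ reads
\begin{equation}\label{zeq}
\kappa(Q_k-1)z-2\xi=(p_k^0)^{-1}f .
\end{equation}
For $\zeta\in\fp$ we have $\ev\,\sT\zeta=\zeta\ev$, so $Q_k\zeta=\zeta$. Thus $Q_k$ preserves the $b_k$-orthogonal complement of $\fp$. On this complement the Poincar\'e inequality holds uniformly, because $b_k\to b$, and \eqref{garding} gives $\kappa(1-Q_k)\ge c>0$. Hence \eqref{zeq} determines $\xi$, and $z$ modulo $\fp$, with uniform $L^2$ bounds. The condition $\pr(p_k^0z)=0$ then fixes $z$. By \eqref{zeq} and Lemma \ref{Qk}(1), $z$ is smooth and the norm of $\cL_k^{-1}$ on $C^m$ is at most $C_mk^{(n+m)/2}$.

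By \eqref{consistent} and \eqref{p0}, the operator $\mathcal E=1-\cL_k\cL_\infty^{-1}$ takes $O(\varepsilon)$ to $O(\varepsilon/k)$. The $C^m$ estimate follows from
$$\cL_k^{-1}=\cL_\infty^{-1}(1+\mathcal E+\dots+\mathcal E^{q-1})+\cL_k^{-1}\mathcal E^q,\qquad q\ge1+(n+m)/2 .\qedhere$$
\end{proof}

\begin{prop}\label{reduction}
For large $k\le\infty$ there are $K$-equivariant real polynomial maps $p_k:W\to p_k^0+\fp^\perp$, of degree at most $2$ with $p_k(0)=p_k^0$, and $\xi_k:W\to\fp$, homogeneous of degree $2$, with the following properties.
\begin{enumerate}
\item $\cF_k(\alpha,p_k(\alpha))-\xi_k(\alpha)p_k(\alpha)-p_k(\alpha)\xi_k(\alpha)$ has zero $2$-jet at $\alpha=0$.
\item The coefficients of $p_k-p_\infty$ and of $\xi_k-\xi_\infty$ are $O(1/k)$.
\item For a suitable positive multiple of the real $L^2$ inner product on $W$,
$$\tr(\zeta\,\xi_\infty(\alpha))=-\inner{[\zeta,\alpha],\alpha},\qquad\zeta\in\fp .$$
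\item There is $C_0>0$ such that, for all $\alpha\in W$ and all projectors $\varpi\in\fp$,
$$\big|\tr\big(\varpi(\xi_k(\alpha)-\xi_\infty(\alpha))\big)\big|\le\frac{C_0}k\,\big|[\varpi,\alpha]\big|^2 .$$
\end{enumerate}
\end{prop}

\begin{proof}
We look for $p_k=p_k^0+p_k^1+p_k^2$ and, at first, $\xi_k=\xi_k^1+\xi_k^2$, where superscripts denote degrees. For $j=1,2$, the degree $j$ part of (1) prescribes $\cL_k(p_k^j,\xi_k^j)$ in terms of the lower order coefficients and of derivatives of $\cF_k$ at $(0,p_k^0)$. By Lemma \ref{inverse}, \eqref{consistent} and \eqref{p0}, there is a unique solution, and it satisfies (2). Uniqueness and \eqref{equiv} give the equivariance.

Let $k<\infty$ and let $\varpi\in\fp$ be a projector. Conjugation by $2\varpi-1\in K$ splits $W$ into eigenspaces $W^\pm$, and the component of $\alpha$ in $W^-$ has norm $|[\varpi,\alpha]|$. The functions $\tr(\varpi\xi_k^j(\alpha))$ are invariant under this involution.

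Take a small $\alpha\in W^+$. Then $\varpi$ commutes with $\gamma(\alpha)$ and $p_k(\alpha)$, so the Dirac operator of the pair $(\db_0+\gamma(\alpha),p_k(\alpha))$ splits. The bundle $\varpi E_0$ is isomorphic to a sum of some of the $F_i$. By the index theorem and (S),
$$\int_X\tr(\varpi B_k)=\chi(X,\varpi E_0(k))=R_k\int_X\tr\varpi .$$
With $M=p_k(\alpha)^{-1}\cF_k(\alpha,p_k(\alpha))=\kappa(R_kB_k^{-1}-1)$, this says
\begin{equation}\label{index}
\int_X\tr\Big(\varpi\big((1+M/\kappa)^{-1}-1\big)\Big)=0 .
\end{equation}
By (1), $M=2\xi_k^1(\alpha)+O(|\alpha|^2)$, so $\tr(\varpi\xi_k^1)$ vanishes on $W^+$. Being linear and invariant, it also vanishes on $W^-$. Projectors span $\fp$, hence $\xi_k^1=0$. Now $M=2\xi_k^2(\alpha)+O(|\alpha|^3)$, and \eqref{index} shows that $\tr(\varpi\xi_k)$ vanishes on $W^+$. An invariant quadratic form that vanishes on $W^+$ depends only on the component in $W^-$. These conclusions pass to $k=\infty$ by (2), and (4) then follows from (2).

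For (3), write $\alpha=\sum\alpha_{\bar j}d\bar z_j$ in a unitary coframe. Since $\db_0^*\gamma(\alpha)=0$, the K\"ahler identities remove the terms of $\Lambda F$ that are linear in $\gamma(\alpha)$, and
$$\cF_\infty(\alpha,1)=\frac1{2\pi}\sum_j[\alpha_{\bar j}^*,\alpha_{\bar j}]+O(|\alpha|^3).$$
Thus $p_\infty^1=0$, and $2\xi_\infty$ is the projection to $\fp$ of the quadratic term. Finally $\tr(\zeta[\alpha_{\bar j}^*,\alpha_{\bar j}])=-\tr([\zeta,\alpha_{\bar j}]\alpha_{\bar j}^*)$.
\end{proof}

For small $\alpha\in W$ and $w\in\fp^\perp$, and for $\eta\in\mathfrak g$, set $p=p_k(\alpha)+w$, $\zeta=\xi_k(\alpha)+\eta$ and
$$\cG_k(\alpha,w,\eta)=\cF_k(\alpha,p)-\zeta^*p-p\zeta-Dp_k(\alpha)([\zeta,\alpha]).$$
Suppose that $a(t)\in G$, $\alpha=a\alpha_0a^{-1}$ and $\dot aa^{-1}=\zeta$, so that $\dot\alpha=[\zeta,\alpha]$. By \eqref{equiv}, the metrics $\hat g=a^*pa$ on $E$ satisfy
\begin{equation}\label{defect}
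\partial_t\hat g-\cF_k(\hat g)=a^*\big(\dot w-\cG_k(\alpha,w,\eta)\big)a .
\end{equation}
The map $\cG_k(\cdot,0,0)$ has zero $2$-jet at the origin. By Proposition \ref{reduction}(2), the difference $\cG_k-\cG_\infty$ obeys the same bounds as in \eqref{consistent}.

\subsection{The heat flow for large time}
We need the following form of the finite dimensional reduction of the heat flow; compare \cite{HKKP,La}.

\begin{prop}\label{asympt}
For large $t$ there are smooth paths $a(t)\in G$, $w(t)\in\fp^\perp$ and $\eta(t)\in\fp$ such that, with $\alpha=a\alpha_0a^{-1}$,
$$h(t)=a^*(p_\infty(\alpha)+w)a,\qquad\dot aa^{-1}=\xi_\infty(\alpha)+\eta,\qquad\dot w=\cG_\infty(\alpha,w,\eta),$$
and $\alpha=O(t^{-1/2})$, while $w,\dot w,\eta=O(t^{-5/4})$. In particular $(E,h(t))_{t\ge0}$ has bounded geometry.
\end{prop}

\begin{proof}
\emph{The model flow.} Let $\zeta_0\in\fp$ act on $F_i$ by $-i$. If $\alpha$ is strictly upper triangular, then $\inner{[\zeta_0,\alpha],\alpha}\ge|\alpha|^2$, so $|\xi_\infty(\alpha)|\ge c|\alpha|^2$. Every element of $G$ is the product of an element of $K$ and an upper triangular one. The last inequality therefore holds on the whole $G$-orbit of $\alpha_0$. Solve $\partial_t\bar a=\xi_\infty(\bar\alpha)\bar a$ with $\bar a(0)=1$, where $\bar\alpha=\bar a\alpha_0\bar a^{-1}$. Then
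$$\partial_t|\bar\alpha|^2=-2|\xi_\infty(\bar\alpha)|^2\le-2c^2|\bar\alpha|^4,$$
so the solution is global and $\bar\alpha=O(t^{-1/2})$. By \eqref{defect}, the path $\bar a^*p_\infty(\bar\alpha)\bar a$ solves the heat equation with a relative error $O(t^{-3/2})$. By Lemma \ref{comparison}(1), $d(h(t),\bar a^*\bar a)$ is bounded.

\emph{Choice of gauge.} Choose $a(t)\in G$ with $a^*a=\pr h(t)$ and $\dot aa^{-1}\in\fp$, by solving $2a^*\dot a=\pr\dot h$. As $\pr$ preserves the order, $d(a^*a,\bar a^*\bar a)$ is bounded. Hence $a\bar a^{-1}$ and its inverse are bounded, $\alpha=O(t^{-1/2})$, and $d(h(t),a^*a)$ is bounded. Write $h(t)=a^*pa$, so that $\pr p=1$. The map $a$ identifies $(E,a^*a)$ with $(\db_0+\gamma(\alpha),b)$, so Lemma \ref{regular} gives $p=O(1)$.

Let $p_*$ be a smooth subsequential limit of $p(t)$ as $t\to\infty$. It is a metric on $E_0$, and $\At(p_*)$ is parallel by Lemma \ref{regular}. The eigenbundles of $\At(p_*)$ are holomorphic summands of $E_0$, so they have the slope of $E_0$, and $\At(p_*)=0$. Uniqueness of Hermitian-Einstein metrics gives $p_*\in\fp$, hence $p_*=\pr p_*=1$. Thus $w:=p-p_\infty(\alpha)\in\fp^\perp$ tends to $0$ in $C^\infty$.

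\emph{Decay.} Put $\eta=\dot aa^{-1}-\xi_\infty(\alpha)$. By \eqref{defect}, and since $\cG_\infty$ is affine in $\eta$,
$$\dot w=\cG_\infty(\alpha,w,\eta)=-\Delta w-2\eta+\rho,$$
$$\norm\rho_{C^0}\le C|\alpha|^3+C(|\alpha|+\norm w_{C^2})(\norm w_{C^2}+|\eta|).$$
Projecting to $\fp$ gives $2\eta=\pr\rho$. For large $t$ we can absorb the term in $|\eta|$, and Young's inequality yields
$$|\eta|+\norm\rho_{C^0}\le C\big(t^{-3/2}+\norm w_{C^2}^{3/2}\big).$$
Let $y=\norm w$. All derivatives of $w$ are bounded, so $\norm w_{C^m}\le C_my^{5/6}$ by interpolation. As $\Delta\ge c>0$ on $\fp^\perp$,
$$\dot y\le-cy+Cy^{5/4}+Ct^{-3/2}.$$
Since $y\to0$, this gives $y\le Ct^{-3/2}$. Hence $w=O(t^{-5/4})$ and $\eta=O(t^{-3/2})$, and the equation gives $\dot w=O(t^{-5/4})$.
\end{proof}

\subsection{A maximum principle for the reduced flows}
Fix a large integer $T$. Let $a,\alpha,w,\eta$ be as in Proposition \ref{asympt}, and let $\zeta=\dot aa^{-1}=O(1/t)$. We shall replace $a$ by $a_k=sa$, where $s(t)\in\fp$ is positive and is chosen so that the hermitian part of $\dot a_ka_k^{-1}=\dot ss^{-1}+s\zeta s^{-1}$ equals $\xi_k(\alpha_k)+\eta$, with $\alpha_k=s\alpha s^{-1}$. This is the ordinary differential equation
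\begin{equation}\label{ode}
\partial_t(s^2)=2s\big(\xi_k(\alpha_k)+\eta\big)s-s^2\zeta-\zeta s^2,\qquad s(T)=1 .
\end{equation}
We estimate $s$ through partial sums of its ordered eigenvalues. A similar device is used for scalar consensus systems in \cite{HT}.

\begin{lem}\label{major}
For large $k$, the solution of \eqref{ode} exists on $[T,+\infty)$, and the eigenvalues of $\log s$ have absolute value at most $(r-1)C_0/(2k)$.
\end{lem}

\begin{proof}
Let $\varepsilon=C_0/k\le\frac12$. Let $\lambda_1\ge\dots\ge\lambda_r$ be the eigenvalues of $\log s$ on a fibre, and put $\Sigma_j=\lambda_1+\dots+\lambda_j$. If $j=r$ or $\lambda_j>\lambda_{j+1}$, the spectral projector $\varpi$ of the first $j$ eigenvalues belongs to $\fp$, the function $\Sigma_j$ is differentiable, and
$$\dot\Sigma_j=\tfrac12\tr\big(\varpi s^{-2}\partial_t(s^2)\big)=\tr\big(\varpi(\xi_k(\alpha_k)-\xi_\infty(\alpha))\big).$$
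Note that $\eta$ has cancelled. Taking $\varpi=1$ in Proposition \ref{reduction}(3) and (4) shows that $\Sigma_r\equiv0$.

We claim that $\dot\Sigma_j\le0$ whenever $\lambda_j-\lambda_{j+1}\ge\varepsilon$. Put
$$x=|\varpi\alpha_k(1-\varpi)|^2,\qquad y=|(1-\varpi)\alpha_k\varpi|^2 .$$
By Proposition \ref{reduction}(3) and (4), $\tr(\varpi\xi_k(\alpha_k))\le y-x+\varepsilon(x+y)$. Since $\alpha=s^{-1}\alpha_ks$, the gap gives
$$\tr(\varpi\xi_\infty(\alpha))=|(1-\varpi)\alpha\varpi|^2-|\varpi\alpha(1-\varpi)|^2\ge e^{2\varepsilon}y-e^{-2\varepsilon}x .$$
Therefore $\dot\Sigma_j\le(e^{-2\varepsilon}-1+\varepsilon)x+(1+\varepsilon-e^{2\varepsilon})y\le0$, as claimed.

Consider the locally Lipschitz function
$$\Theta(t)=\max_{0\le j\le r}\Big(\Sigma_j(t)-\frac\varepsilon2\,j(r-j)\Big),\qquad\Theta(T)=0.$$
If $\Theta(t)>0$, every maximizing index satisfies $0<j<r$. The second difference in $j$ is nonpositive at such an index, which means $\lambda_j-\lambda_{j+1}\ge\varepsilon$. By the claim, $\Theta$ is nonincreasing wherever it is positive, so $\Theta\equiv0$. The cases $j=1$ and $j=r-1$ bound $\lambda_1$ and $-\lambda_r$ by $(r-1)\varepsilon/2$. This also rules out blow-up in finite time.
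\end{proof}

\begin{proof}[Proof of Theorem \ref{C0}]
On $[0,T]$, apply Lemma \ref{comparison} with $\hat g=h$. By \eqref{consistent}, in both cases,
\begin{equation}\label{finite}
d(g_k(t),h(t))\le C/k,\qquad0\le t\le T.
\end{equation}
This step does not use (S). For $t\ge T$ put
$$\hat g=a_k^*\,\hat p\,a_k,\qquad\hat p=p_k(\alpha_k)+w .$$
By Lemma \ref{major}, $s=1+O(1/k)$. Hence $d(\hat g,h)\le C/k$ and $\alpha_k-\alpha=O(k^{-1}t^{-1/2})$. By \eqref{ode}, $\dot s=O(k^{-1}t^{-1})$. So $\dot a_ka_k^{-1}=\xi_k(\alpha_k)+\eta+\theta$, with $\theta$ skew-hermitian and $\theta=O(k^{-1}t^{-1})$. The $K$-equivariance of $p_k$ gives
$$\cG_k(\alpha_k,w,\eta+\theta)=\cG_k(\alpha_k,w,\eta)+[\theta,w].$$
By \eqref{defect}, we have $\partial_t\hat g-\cF_k(\hat g)=a_k^*\,\mathcal R\,a_k$, where
$$\mathcal R=(\cG_\infty-\cG_k)(\alpha,w,\eta)+\big(\cG_k(\alpha,w,\eta)-\cG_k(\alpha_k,w,\eta)\big)-[\theta,w].$$
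Recall that $\cG_k(\cdot,0,0)$ and $\cG_\infty(\cdot,0,0)$ have zero $2$-jet. By Taylor's formula, the first term is $O(k^{-1}(|\alpha|^3+t^{-5/4}))$. On the segment from $\alpha$ to $\alpha_k$ we have $D_\alpha\cG_k=O(t^{-1})$, so the second term is $O(k^{-1}t^{-3/2})$. The third is smaller still. Thus
\begin{equation}\label{integrable}
|\partial_t\hat g-\cF_k(\hat g)|_{\hat g}\le Ck^{-1}t^{-5/4}.
\end{equation}
In the continuous case, Lemma \ref{comparison}(2) and \eqref{finite} give $d(g_k,\hat g)\le C/k$ on $[T,+\infty)$, and we are done.

In the discrete case, differentiate $\cF_k(\hat g)=a_k^*\cF_k(\alpha_k,\hat p)a_k$. We have $\cF_k(\alpha_k,\hat p)=O(t^{-1/2})$ and $\dot a_ka_k^{-1}=O(t^{-1})$, while $\partial_t\alpha_k$ and $\partial_t\hat p$ are $O(t^{-5/4})$. Hence $|\partial_t\cF_k(\hat g)|_{\hat g}\le Ct^{-5/4}$. Together with \eqref{integrable}, this bounds the error of one step in Lemma \ref{comparison}(3) by $Ck^{-2}t^{-5/4}$. The sum over $t=j/k\ge T$ is at most $C/k$. The estimate extends to intermediate times because $g_k$ is piecewise affine and $|\dot h|_h$ is bounded.
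\end{proof}

\section{Final estimates}\label{sect5}

A direct use of \eqref{Qb} would lose powers of $k$. As in \cite{Do01,Fi,KS}, we compensate for the loss with approximate solutions of high order. To keep these accurate for all time, we add a damping term that feeds in the low frequencies of the true solution. This idea is borrowed from data assimilation \cite{AOT}. Condition (S) is not assumed in this section.

\begin{thm}\label{smoothing}
Let $I=[0,T]$ with $T\in\mathbb N$, or $I=[0,+\infty)$. Suppose that $(E,h(t))_{t\in I}$ has bounded geometry and that $d(g_k(t),h(t))\le C/k$ on $I$. Then $g_k(t)-h(t)=O(1/k)$ on $I$.
\end{thm}

\begin{proof}
At time $t$, all norms and the operators $\Delta$ and $Q_k$ are those of $h(t)$, and they act on hermitian forms through $h(t)$. The norms at times $t$ and $\tau$ agree up to a factor $e^{C_m|t-\tau|}$. For a large constant $\nu$, let
$$\Pi=\Pi_t=\nu e^{-\Delta/\nu},\qquad\text{so that}\qquad0\le\Pi\le\nu,\quad\Delta+\Pi\ge\nu .$$
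The operator $\Pi$ is uniformly bounded from $L^2$ to each $C^m$. By Duhamel's formula, $\partial_t\Pi$ takes $O(\varepsilon)$ to $O(\varepsilon)$. In this proof, $c$ and $C$ without subscripts do not depend on $\nu$.

\emph{Step 1: coercivity.} For hermitian $z$ and $f=Q_kz$,
$$\nu\norm z^2\le2\nu\norm f^2+2\nu\norm{z-f}^2\le2\inner{\Delta f,f}+4\inner{\Pi z,z}+6\nu\norm{z-f}^2 .$$
Since $k\delta\le C$, inequality \eqref{garding} gives, for $k\ge\nu$,
\begin{equation}\label{coercive}
\kappa(1-Q_k)+\Pi\ge c\nu-C .
\end{equation}
Next, let $\mathcal D=D\cF_\infty(h(t))$ and consider the linear problem
\begin{equation}\label{damped}
(\partial_t-\mathcal D+\Pi)Y=\rho,\qquad Y(0)=0,
\end{equation}
where $\rho=O(\varepsilon)$ is piecewise continuous in $t$. By \eqref{linear}, $\partial_t\norm Y\le-(\nu-C)\norm Y+\norm\rho$. For large $\nu$ this bounds $\norm Y$ by a multiple of $\varepsilon$, so $\Pi Y=O(\varepsilon)$. Parabolic estimates on unit time intervals then give $Y,\dot Y=O(\varepsilon)$ on $I$.

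\emph{Step 2: higher order approximation.} Let $U=g_k-h$ and define
$$\mathcal N(Y)(t)=\big(\cF_k(h+Y)+\Pi(U-Y)\big)(\ut)-\cF_\infty(h(t)).$$
Then $\dot U=\mathcal N(U)$ by \eqref{quantum}. Put $Y_0=0$. Given $Y_j$, let $\rho_j=\mathcal N(Y_j)-\dot Y_j$, and let $Y_{j+1}-Y_j$ be the solution of \eqref{damped} with right hand side $\rho_j$. We claim that
$$Y_j,\ \dot Y_j=O(1/k),\qquad\rho_j=O(k^{-j-1}).$$
The $C^0$ hypothesis gives $\Pi U=O(1/k)$, so the claim holds for $j=0$ by \eqref{consistent}. Assume it for $j$. Then $Y'=Y_{j+1}-Y_j$ and $\partial_tY'$ are $O(k^{-j-1})$, and
$$\rho_{j+1}=\mathcal N(Y_j+Y')-\mathcal N(Y_j)-(\mathcal D-\Pi)Y' .$$
By \eqref{consistent} and Taylor's formula, the difference of the first two terms is $((\mathcal D-\Pi)Y')(\ut)+O(k^{-j-2})$. Since $|t-\ut|\le1/k$, we get $\rho_{j+1}=O(k^{-j-2})$, which proves the claim.

\emph{Step 3: the remainder.} Fix $m$ and an integer $q\ge1+(n+m)/2$. Let $\hat g=h+Y_q$ and $Z=g_k-\hat g$. Then $Z(0)=0$ and
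\begin{equation}\label{Z}
\dot Z(t)=\big(\kappa(\Phi_k(g_k)-\Phi_k(\hat g)-Z)-\Pi Z\big)(\ut)+\rho_q(t).
\end{equation}
As long as $\norm Z_{C^0}\le1/k$, both $g_k$ and $\hat g$ lie within $C/k$ of $h$, with $C$ independent of $\nu$ and $q$. By \eqref{Qa},
$$\norm{\Phi_k(g_k)-\Phi_k(\hat g)-Q_kZ}\le Ck^{-1}\norm Z .$$
In the continuous case, \eqref{coercive} now gives
$$\partial_t\norm Z\le-(c\nu-C)\norm Z+C_qk^{-q-1}.$$
In the discrete case, the self-adjoint operator $Q_k-\Pi/k$ has spectrum in $[-\nu/k,\,1-(c\nu-C)/k]$. So for large $k$ and $t=j/k$,
$$\norm{Z(t+1/k)}\le\big(1-(c\nu-C)/k\big)\norm{Z(t)}+C_qk^{-q-2}.$$
We fix $\nu$ so that $c\nu-C\ge1$. In both cases $\norm Z\le C_qk^{-q-1}$, and \eqref{Qb} gives
$$\norm{\Phi_k(g_k)-\Phi_k(\hat g)}_{C^m}\le C_mk^{-2}.$$
By \eqref{Z}, in the continuous case $\norm{\dot Z+\kappa Z}_{C^m}\le C_m/k$, and integration yields $\norm Z_{C^m}\le C_mk^{-2}$. In the discrete case \eqref{Z} gives this bound for $Z(t+1/k)$ directly. For large $k$ the bound improves on $\norm Z_{C^0}\le1/k$. By continuity, or by induction on $j$, it therefore holds on all of $I$, or at all times $j/k\in I$. At these times $\norm{g_k-h}_{C^m}=\norm{Y_q+Z}_{C^m}\le C_m/k$. In the discrete case we conclude by linear interpolation.
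\end{proof}

\section{Main results}\label{sect6}

Recall that $h(t)$ is the modified Donaldson heat flow \eqref{heat} starting at an arbitrary smooth metric $h_0$, and that $h_k(t)=\FS(H_k(t))$ is given by the normalized balancing flow \eqref{bal}.

\begin{thm}\label{thm1}
Suppose that $E$ satisfies \textup{(S)}. For all integers $m,l\ge0$ there is a constant $C$ such that, for all $k\ge C$,
\begin{align*}
\sup_{t\ge0}\ \norm{\partial_t^l(h_k(t)-h(t))}_{C^m(h(t))}&\le\frac Ck,\\
\sup_{j\ge0}\ \norm{\Phi_k^j(h_0)-h(j/k)}_{C^m(h(j/k))}&\le\frac Ck .
\end{align*}
For an arbitrary bundle $E$, the same estimates hold on every bounded time interval.
\end{thm}

\begin{proof}
Under (S), the hypotheses of Theorem \ref{smoothing} hold on $[0,+\infty)$ by Proposition \ref{asympt} and Theorem \ref{C0}. For arbitrary $E$ they hold on $[0,T]$ by \eqref{finite}. Hence $g_k-h=O(1/k)$. In the discrete case this is the second estimate.

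In the continuous case, differentiating \eqref{quantum} expresses $\partial_t^lg_k$ through the derivatives of $\cF_k$ at $g_k$. The same expression in the derivatives of $\cF_\infty$ at $h$ gives $\partial_t^lh$. By \eqref{consistent}, $\partial_t^l(g_k-h)=O(1/k)$ for every $l$. Since $h_k=g_k+\dot g_k/\kappa$, the first estimate follows.
\end{proof}

\begin{rmk}
The rate for $h_k$ cannot be improved, because $h_k(0)-h(0)=-k^{-1}h_0\At(h_0)+O(k^{-2})$. The norms are those of $h(t)$ because $h(t)$ may degenerate. If $E$ is slope stable, then $h(t)$ converges smoothly and any fixed norms can be used.
\end{rmk}

We now show that (S) is necessary, even for a much weaker conclusion.

\begin{thm}\label{thm2}
Suppose that $E$ does not satisfy \textup{(S)}. Then for every sufficiently large $k$,
$$\sup_{t\ge0}d(h_k(t),h(t))=+\infty\qquad\text{and}\qquad\sup_{j\ge0}d(\Phi_k^j(h_0),h(j/k))=+\infty .$$
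\end{thm}

\begin{proof}
We assume that one of the two suprema is finite for infinitely many $k$, and we prove (S). Constants may now depend on $k$.

\emph{Step 1: there is no bubbling.} Fix one such $k$. For each $t$ there is a metric $h'(t)=\FS(H'(t))$ at bounded distance from $h(t)$. The function $\phi=\log\det(h_0^{-1}h(t))$ solves $(\partial_t+\Delta)\phi=-\tr\At(h_0)$. The right hand side has mean zero, so $\phi$ is bounded. Thus $\det h'(t)$ is uniformly equivalent to $\det h_0$.

Let $(s_i)$ be an $H'(t)$-orthonormal basis, and let $s_J=s_{j_1}\wedge\dots\wedge s_{j_r}$ be the Pl\"ucker coordinates of the associated map $\iota_t$ from $X$ to the Grassmannian. By the Cauchy-Binet formula, $\sum_J|s_J|^2=1$ for the metric induced by $h'(t)$. For the fixed metric induced by $h_0$, we get $C^{-1}\le\sum_J|s_J|^2\le C$. So the tuples $(s_J)$ stay in a compact set of tuples in $H^0(\det(E(k)))$ without common zero, and the maps $\iota_t$ are relatively compact in $C^\infty$. Now $(E(k),h'(t)\otimes\sigma^k)$ is the pull-back by $\iota_t$ of the universal quotient bundle, and pull-backs by nearby maps are identified by orthogonal projection. Hence $(E,h'(t))$ has bounded geometry, and Lemma \ref{regular} applies.

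We can therefore choose $t_j\to\infty$ and bundle isomorphisms that take $(E,h(t_j))$ to pairs $(\db_j,h_{(j)})$ converging smoothly to a holomorphic hermitian bundle $(E_\infty,h_\infty)$ with $\At(h_\infty)$ parallel. The eigenbundles of $\At(h_\infty)$ are conformally Hermitian-Einstein. So $E_\infty$ is an orthogonal holomorphic sum of slope stable bundles $F_i$, of ranks $r_i$, on which $\At(h_\infty)$ is a constant $c_i$. We have $\sum r_ic_i=0$, and $E_\infty$ has the Hilbert polynomial of $E$.

\emph{Step 2: the Hilbert polynomials agree.} The bundle $E_\infty$ is now fixed. Choose a new $k$ for which the supremum is finite, so large that:
\begin{itemize}
\item each $F_i(k)$ is globally generated, has no higher cohomology, and has a balanced metric $b_i$;
\item $\chi_{F_i}(k)=\chi_E(k)$ only if the polynomials $\chi_{F_i}$ and $\chi_E$ are equal;
\item $\kappa>\sup_t|\dot h|_h$.
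\end{itemize}
Then $C_1=\sup_td(g_k(t),h(t))$ is finite. In the continuous case this follows from \eqref{lift} and the last condition.

Put $x_i=\chi_E(k)/\chi_{F_i}(k)$. By \eqref{Phi}, the map $\Phi_k$ of $E_\infty$ takes $\bigoplus y_ib_i$ to $\bigoplus x_iy_ib_i$ for all constants $y_i>0$. Let $\psi(x)=x-1$ in the continuous case and $\psi(x)=\log x$ in the discrete case. On $E_\infty$, the paths
$$\hat h(\tau)=\bigoplus e^{-c_i\tau}h_\infty|_{F_i},\qquad\hat g(\tau)=\bigoplus e^{\kappa\psi(x_i)\tau}b_i$$
solve the heat equation and its quantization respectively. In the discrete case we only use $\tau\in\frac1k\mathbb N$.

The dimension of $H^0(E(k),\db_j)$ equals that of $H^0(E_\infty(k))$. By elliptic regularity these spaces of sections converge smoothly, and so do the maps $\Phi_k$. On a bounded interval of $\tau$, the errors of $\hat h$ and $\hat g$ as solutions for $\db_j$ thus tend to $0$ as $j\to\infty$. Apply Lemma \ref{comparison} to $h$ from time $t_j$, and to $g_k$ from time $\underline{t_j}$. Under our identifications, for each fixed $\tau$,
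$$d(h(t_j+\tau),\hat h(\tau))\to0,\qquad\limsup_{j\to\infty}d(g_k(\underline{t_j}+\tau),\hat g(\tau))\le C_1+1+d(h_\infty,\hat g(0)).$$
Consequently $d(\hat g(\tau),\hat h(\tau))$ is bounded independently of $\tau$. This forces $\kappa\psi(x_i)=-c_i$, and so $\sum r_i\psi(x_i)=0$. On the other hand, additivity of the Euler characteristic gives $\sum r_i(1-1/x_i)=0$. Since $\psi(x)\ge1-1/x$, with equality only at $x=1$, all the $x_i$ equal $1$. Hence $\chi_{F_i}=\chi_E$ for all $i$.

\emph{Step 3: the filtration.} Up to a fixed conformal change, $(E_\infty,h_\infty)$ is a subsequential limit of the Yang-Mills flow on $E$. By \cite{Da,DW} in dimensions one and two, and by \cite{Ja,Si} in general, such a limit is isomorphic to $\mathrm{Gr}(E)^{**}$. Here $\mathrm{Gr}(E)$ is the direct sum of the torsion free stable quotients of a Harder-Narasimhan-Seshadri filtration. The sheaves $\mathrm{Gr}(E)\subset\mathrm{Gr}(E)^{**}\simeq E_\infty$ both have the Hilbert polynomial of $E$, so they are equal. The quotients of the filtration are therefore locally free, and by the Krull-Schmidt theorem they are the $F_i$. This is (S).
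\end{proof}

\begin{cor}
The balancing flow converges to the modified Donaldson heat flow uniformly on $[0,+\infty)$ if and only if $E$ satisfies \textup{(S)}. If $X$ is a curve, this happens if and only if $E$ is semistable. The same holds for the iteration of $\Phi_k$.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm1} and \ref{thm2}. Over a curve the reduced Hilbert polynomial is determined by the slope, and a Jordan-H\"older filtration of a semistable bundle is a filtration by subbundles.
\end{proof}

\begin{rmk}
The existence of a Hermitian-Einstein metric is neither necessary nor sufficient for uniform convergence. The nontrivial extension of $\mathcal O$ by $\mathcal O$ over an elliptic curve satisfies (S) and has no such metric. Over $\mathbb P^1\times\mathbb P^1$ with $L=\mathcal O(1,1)$, the bundle $\mathcal O\oplus\mathcal O(1,-1)$ is Hermitian-Einstein. Its stable factors have Hilbert polynomials $(k+1)^2$ and $k(k+2)$, so it does not satisfy (S).
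\end{rmk}

\end{document}
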